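\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage{a4wide}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\code}[1]{(\!(#1)\!)}

\begin{document}

\title{Uniqueness of the $\code{5,6,2}$ quantum code}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A quantum code has distance two if it detects every error on a single qubit. On five qubits such a code has dimension at most six. In 1997 Rains, Hardin, Shor and Sloane found one of dimension six, the first quantum code known to be better than every stabilizer code. We prove that it is the only one, up to a change of basis on each qubit. This settles the last case of the question for which lengths a code of distance two attaining the linear programming bound is unique.
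\end{abstract}

\maketitle


\section{Introduction}\label{sec:intro}


A $K$-dimensional subspace of $(\C^2)^{\otimes n}$ with orthogonal projection~$P$ is called an \emph{$\code{n,K,2}$ code} if $PEP$ is a scalar multiple of~$P$ for every operator~$E$ which acts on only one of the $n$ tensor factors, or \emph{qubits}. These are the codes which detect an arbitrary error on one qubit, cf.~\cite{KL}. The code is \emph{pure} if $PEP=0$ whenever such an~$E$ is traceless, so that errors move the code to an orthogonal subspace. For $K=1$, purity is taken as part of the definition. Two codes are \emph{locally equivalent} if one is mapped to the other by a \emph{local unitary} $g_1\otimes\dots\otimes g_n$, where $g_j\in\mathrm{U}(2)$.

Rains~\cite[Theorems~1 and~2]{Ra} computed the linear programming bound for these codes:
\begin{equation}\label{eq:bound}
K\le 2^{n-2}\ \text{ for even~$n$},\qquad
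K\le 2^{n-2}\Bigl(1-\frac1{n-1}\Bigr)\ \text{ for odd~$n\ge3$}.
\end{equation}
For even~$n$ the bound is attained by a stabilizer code. For $n=5$ it reads $K\le6$, whereas stabilizer codes only reach $K=4$, see~\cite{CRSS}. Rains, Hardin, Shor and Sloane~\cite{RHSS} discovered that
\begin{equation}\label{eq:rhss}
\begin{aligned}
P_0=\tfrac1{16}\bigl(&3\,IIIII+(IZYYZ)_\cyc+(IXZZX)_\cyc-(IYXXY)_\cyc\\
&+2\,(ZXYYX)_\cyc-2\,ZZZZZ\bigr)
\end{aligned}
\end{equation}
is the projection onto a $\code{5,6,2}$ code. Here $I$ is the identity matrix, $X,Y,Z$ are the Pauli matrices, tensor product signs are omitted, and $(\,\cdot\,)_\cyc$ is the sum of the five cyclic shifts. This example was the starting point for many constructions of nonadditive codes, see e.g.~\cite{AC,CSSZ,Ra,SSW}.

In~\cite{Ra}, Rains also studied whether the codes attaining~\eqref{eq:bound} are unique. He proved uniqueness up to local equivalence for $n=2$ and $n=4$, and he found inequivalent codes for every even $n\ge6$. He showed that the bound is not attained for odd $n\ge7$. The case $n=3$ is elementary. This leaves $n=5$. Here it was known that all $\code{5,6,2}$ codes have the same weight enumerator~\cite{RHSS} and that each of them gives rise to five $\code{4,4,2}$ codes. Rains used the latter fact to determine the automorphism group of~$P_0$. The numerical search in~\cite{RHSS}, which imposed no cyclic symmetry and still produced a cyclic code, suggests rigidity. To the best of our knowledge, however, it has remained open whether other $\code{5,6,2}$ codes exist.

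Later work assumes additional structure. The computer searches in~\cite{CCSSZ,ROJ} are confined to codeword stabilized codes, of which there are only finitely many for each length. Omland~\cite{Om} recently proved a uniqueness theorem for codes of distance two which are the common fixed space of a group of local unitaries, but he also showed that no $\code{5,6,2}$ code is of this kind. Without such assumptions one has to rule out continuous families, and these do occur among small codes, for instance among the $\code{6,2,3}$ codes~\cite{DZPZ}.

Our main result makes no assumption on the code.

\begin{theorem}\label{thm:main}
Every $\code{5,6,2}$ code is locally equivalent to the code~\eqref{eq:rhss} of Rains, Hardin, Shor and Sloane.
\end{theorem}

No permutation of the qubits is needed, and the proof does not use a computer. It follows that there is exactly one code attaining~\eqref{eq:bound} if and only if $2\le n\le5$, see Corollary~\ref{cor:all}.

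Section~\ref{sec:codes} fixes notation, recalls what we need from~\cite{Ra} and splits the projection onto a $\code{5,6,2}$ code into an even and an odd part. The even part is described by twenty orthonormal bases of~$\R^3$, four for each qubit. The main step, carried out in Section~\ref{sec:even}, is to show that the four bases belonging to one qubit agree up to order and signs. This determines the even part. In Section~\ref{sec:odd} we show that the odd part is then determined up to sign.


\section{Codes of distance two}\label{sec:codes}


For $x\in\R^3$ let $\sigma(x)=x_1X+x_2Y+x_3Z$, so that
\begin{equation}\label{eq:pauli}
\sigma(x)\sigma(y)=\langle x,y\rangle I+\ii\,\sigma(x\times y).
\end{equation}
Conjugation by $\mathrm{U}(2)$ induces all rotations of~$\R^3$. In particular, it induces every permutation of $X,Y,Z$ up to signs.

A \emph{word} is a tensor product of $n$ of the \emph{letters} $I,X,Y,Z$. Its \emph{support} is the set of positions where the letter is not~$I$, and its \emph{weight} is the size of the support. Two words commute if the number of positions in both supports at which their letters differ is even, and they anticommute otherwise. Let $\tau=2^{-n}\tr$. The words form an orthonormal basis for the inner product $\tau(A^*B)$ on operators. For a set~$S$ of positions, let $A_S$ be the component of~$A$ in the span of the words with support exactly~$S$. By means of~$\sigma$ we identify the Hermitian operators in this span isometrically with $\bigotimes_{r\in S}\R^3$.

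We will use the two operations
\begin{align*}
\Phi_j(A)&=\tfrac14\bigl(A+X_jAX_j+Y_jAY_j+Z_jAZ_j\bigr)=\sum_{S\not\ni j}A_S,\\
\widetilde A&=Y^{\otimes n}A^{T}Y^{\otimes n}=\sum_S(-1)^{|S|}A_S,
\end{align*}
where $X_j,Y_j,Z_j$ are the words with support~$\{j\}$. If $A$ is an orthogonal projection, then so is~$\widetilde A$.

Apart from the fact that~\eqref{eq:rhss} defines a code, the proof of Theorem~\ref{thm:main} uses only one result which we do not prove here.

\begin{theorem}[{\cite[Theorem~8]{Ra}}]\label{thm:four}
Every $\code{4,4,2}$ code is locally equivalent to the code with projection $\frac14(IIII+XXXX+YYYY+ZZZZ)$.
\end{theorem}

From now on let $n=5$, let $P$ be the projection onto a $\code{5,6,2}$ code, and write $j^c=\{1,\dots,5\}\setminus\{j\}$. Define
\[
Q=P+\widetilde P,\qquad U=P-\widetilde P,\qquad N_j=1-4\Phi_j(P),\qquad G_j=4N_j-1.
\]
We call $Q$ the \emph{even part} and $U$ the \emph{odd part} of the code. The next lemma is contained in the proofs of \cite[Theorems~2 and~3]{Ra} and the remarks following them. It rests on the shadow inequality $\tau(P\widetilde P)\ge0$ of~\cite{Sh}. We include the short argument.

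\begin{lemma}[\cite{Ra}]\label{lm:rains}
We have $P_S=0$ for $1\le|S|\le3$ and $P\widetilde P=0$. Each $N_j$ is the tensor product of the identity on the $j$-th qubit and the projection onto a $\code{4,4,2}$ code on the other four qubits.
\end{lemma}

\begin{proof}
Let $t=\tau(P)=\frac3{16}$ and $h_w=\sum_{|S|=w}\|P_S\|^2$. Then $h_0=t^2$ and
\[
\sum_w h_w=t,\qquad \sum_w(-1)^wh_w=\tau(P\widetilde P)=\|P\widetilde P\|^2.
\]
For a word~$E$ of weight one we have $PEP=t^{-1}\tau(PE)P$ and hence $\tau(PEPE)=t^{-1}\tau(PE)^2$. A word of weight~$w$ anticommutes with exactly $2w$ of the fifteen words~$E$. Summing over~$E$ therefore gives $\sum_w(15-4w)h_w=t^{-1}h_1$. We add to this equation three times the first and subtract twice the second of the displayed ones. The result is
\[
16h_0+16h_1+8h_2+8h_3=\tfrac{16}3h_1+3t-2\|P\widetilde P\|^2.
\]
Since $16h_0=3t$, it follows that $h_1=h_2=h_3=0$ and $P\widetilde P=0$.

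In particular the code is pure. Hence $4\Phi_j(P)$ is a sum of four mutually orthogonal projections, and $N_j$ is a projection with $\tau(N_j)=\frac14$. Moreover $N_j=\frac14-4P_{j^c}$, so $4\Phi_k(N_j)=1$ for $k\neq j$. Projections which add up to the identity are mutually orthogonal. Thus $N_jEN_j=0$ for $E=X_k,Y_k,Z_k$.
\end{proof}

By the lemma, $G_j=-16P_{j^c}$ and $Q=\frac38-\frac18\sum_jG_j$. Furthermore, $Q$ is a projection, $U$ is a linear combination of words of weight five, and
\begin{equation}\label{eq:QU}
N_1+\dots+N_5=2(1-Q),\qquad U=QUQ,\qquad U^2=Q.
\end{equation}
The first equation implies $N_jQ=0$ and hence $N_j\sum_{k\neq j}N_k=N_j$. In terms of the operators~$G_j$ this says
\begin{equation}\label{eq:key}
\sum_{k\neq j}G_jG_k=-\sum_{k\neq j}G_k\qquad\text{for } j=1,\dots,5.
\end{equation}
Finally, by Theorem~\ref{thm:four} there are orthonormal bases $e^{jr}_1,e^{jr}_2,e^{jr}_3$ of~$\R^3$, for $r\neq j$, such that
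\begin{equation}\label{eq:frames}
G_j=\sum_{a=1}^3\ \bigotimes_{r\neq j}\sigma(e^{jr}_a).
\end{equation}


\section{The even part}\label{sec:even}


In this section we solve the equations~\eqref{eq:key} for operators of the form~\eqref{eq:frames}. The letters $j,k,l,m,p$ will denote the five positions in some order. We write $A\circ B$ for the entrywise product of two real $3\times3$ matrices and $\|A\|^2$ for the sum of the squares of the entries of such a matrix.

For an ordered pair $(j,k)$ and $r\in\{l,m,p\}$ put
\[
O^r_{ab}=\langle e^{jr}_a,e^{kr}_b\rangle,\qquad \nu^r_{ab}=e^{jr}_a\times e^{kr}_b.
\]
We call the orthogonal matrices $O^l,O^m,O^p$ the \emph{matrices of the pair} $(j,k)$. Exchanging $j$ and~$k$ transposes them. By~\eqref{eq:pauli},
\begin{equation}\label{eq:prod}
G_jG_k=\sum_{a,b}\sigma(e^{kj}_b)\otimes\sigma(e^{jk}_a)\otimes\bigotimes_{r\in\{l,m,p\}}\bigl(O^r_{ab}I+\ii\,\sigma(\nu^r_{ab})\bigr),
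\end{equation}
where the first two factors act on the qubits $j$ and~$k$, respectively. Note that the nine tensors $e^{kj}_b\otimes e^{jk}_a$ are orthonormal. The component of~\eqref{eq:prod} with support $\{j,k,l\}$ is $\ii$ times the real tensor
\begin{equation}\label{eq:D}
D_{jkl}=\sum_{a,b}(O^m\circ O^p)_{ab}\;e^{kj}_b\otimes e^{jk}_a\otimes\nu^l_{ab}\ \in\bigotimes_{r\in\{j,k,l\}}\R^3.
\end{equation}

We first compare the two sides of~\eqref{eq:key} support by support. Expanding a projection identity in words and sorting the terms by the parity of their weight is also the method of Huber, G\"uhne and Siewert~\cite{HGS}.

\begin{lemma}\label{lm:comp}
The following hold.
\begin{enumerate}
\item[(i)] The matrices of every pair satisfy $O^l\circ O^m\circ O^p=0$.
\item[(ii)] Up to sign, $D_{jkl}$ depends only on the set $\{j,k,l\}$.
\item[(iii)] The number $u=\|O^m\circ O^p\|^2$ is the same for all orderings $j,k,l,m,p$.
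\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:prod}, the component $(G_jG_k)_S$ vanishes unless $j,k\in S$. It is Hermitian if $|S|$ is even and skew-Hermitian if $|S|$ is odd. Taking adjoints, we get
\begin{equation}\label{eq:parity}
(G_kG_j)_S=(-1)^{|S|}(G_jG_k)_S.
\end{equation}
For $j\in S$, equation~\eqref{eq:key} gives
\begin{equation}\label{eq:supp}
\sum_{k\in S\setminus\{j\}}(G_jG_k)_S=
\begin{cases}
-G_p&\text{if } S=p^c,\\
0&\text{if } |S|\neq4.
\end{cases}
\end{equation}
For $S=\{j,k\}$ this is~(i). For $S=\{j,k,l\}$, equations~\eqref{eq:parity} and~\eqref{eq:supp} say that $D_{kjl}=-D_{jkl}=D_{jlk}$, which proves~(ii).

If $(O^m\circ O^p)_{ab}\neq0$, then $O^l_{ab}=0$ by~(i), and so $\nu^l_{ab}$ is a unit vector. Hence $\|O^m\circ O^p\|^2=\|D_{jkl}\|^2$. By~(ii) this number depends only on the set $\{m,p\}$. We denote it by~$u_{mp}$.

Now let $S=p^c$ and $T_{jk}=(G_jG_k)_S$. We have $T_{jk}=T_{kj}$ and $T_{jk}+T_{jl}+T_{jm}=-G_p$, and there is one such equation for each of the four elements of~$S$. Adding the equations for $j$ and~$k$ and subtracting those for $l$ and~$m$ yields
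\[
T_{jk}=T_{lm}.
\]
On the other hand, by~\eqref{eq:prod} and~(i),
\[
\|T_{jk}\|^2=\sum_{a,b}(O^p_{ab})^2\bigl(1-(O^l_{ab})^2\bigr)\bigl(1-(O^m_{ab})^2\bigr)=3-u_{lp}-u_{mp}.
\]
Therefore $u_{lp}+u_{mp}=u_{jp}+u_{kp}$. Adding the same equation with $k$ and~$l$ exchanged gives $u_{mp}=u_{jp}$. As this holds for all distinct $j,m,p$, all ten numbers $u_{mp}$ coincide.
\end{proof}

Our goal is to show that $u=0$. For this we need to know the triples of orthogonal matrices allowed by (i) and~(iii). We say that a matrix has \emph{shape} $(\rho,\kappa)$ if it has exactly $\rho$ non-zero rows and exactly $\kappa$ non-zero columns.

\begin{lemma}\label{lm:shape}
Let $A,B,C\in\mathrm{O}(3)$ be such that $A\circ B\circ C=0$ and
\[
\|A\circ B\|^2=\|A\circ C\|^2=\|B\circ C\|^2=u>0.
\]
\begin{enumerate}
\item[(i)] If none of $A,B,C$ is a signed permutation matrix, then $B\circ C$ has shape $(1,2)$ or $(2,1)$.
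\item[(ii)] If $A$ is a signed permutation matrix, then $B\circ C$ has shape $(1,2)$, $(2,1)$ or $(3,3)$, and each of $A\circ B$ and $A\circ C$ has at most two non-zero entries.
\end{enumerate}
\end{lemma}

\begin{proof}
A matrix $M\in\mathrm{O}(3)$ with at least two zeros has an entry~$\pm1$. This is clear if two zeros lie in one row or column. Otherwise we may assume $M_{11}=M_{22}=0$; then orthogonality of the first two rows gives $M_{13}M_{23}=0$, and we are back in the first case. If $M_{ab}=\pm1$, then the other four entries in row~$a$ and column~$b$ vanish. We call these four places the \emph{cross} with centre $(a,b)$. The remaining $2\times2$ block is orthogonal, so it contains a zero only if $M$ is a signed permutation matrix.

(i) Each of the three matrices has at most one zero or vanishes exactly on a cross. Their zeros cover all nine places, so there are at least two crosses. Two crosses with the same centre would leave five places uncovered, which is too many. Two crosses with centres in different rows and columns, say $(1,1)$ and $(2,2)$, would leave the whole diagonal uncovered, and no cross contains it. Up to permutations and transposition, the two centres are therefore $(1,1)$ and $(1,2)$. The uncovered places are then $(2,3)$ and $(3,3)$, so the third matrix vanishes on the cross with centre $(1,3)$. Now the entrywise product of any two of the matrices has exactly two non-zero entries, and they lie in one column.

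(ii) After permuting columns we may assume that $A$ is diagonal. Then $B_{aa}C_{aa}=0$ for all~$a$. Since $u>0$, both $B$ and~$C$ have a non-zero diagonal entry. Hence each of them has at most two, which proves the last assertion, and one of them has exactly one. Exchanging $B$ and~$C$ and permuting indices, we may assume that $B_{11}=B_{22}=0$, $B_{33}^2=u$ and $C_{33}=0$. As above $B_{13}B_{23}=0$, and after exchanging the indices $1$ and~$2$ if necessary we have $B_{13}=0$.

Put $x=C_{23}^2$ and $y=C_{31}^2$. Every entry of an orthogonal matrix equals its cofactor up to sign. Thus
\[
B\circ B=\begin{pmatrix}0&1&0\\ u&0&1-u\\ 1-u&0&u\end{pmatrix},\qquad
C\circ C=\begin{pmatrix}x(1-y)&xy&1-x\\ (1-x)(1-y)&(1-x)y&x\\ y&1-y&0\end{pmatrix}.
\]
The matrix $B\circ C$ vanishes outside the places $(1,2)$, $(2,1)$, $(2,3)$, $(3,1)$, and the squares of its entries there are
\[
xy,\qquad u(1-x)(1-y),\qquad (1-u)x,\qquad (1-u)y,
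\]
respectively. Moreover, $u=\|A\circ C\|^2=x(1-y)+(1-x)y$. If $u=1$, then $\{x,y\}=\{0,1\}$ and $B\circ C=0$, contrary to the hypothesis. So $0<u<1$. If $xy\neq0$, the shape of $B\circ C$ is $(3,3)$. If $y=0$, then $x=u$ and the shape is $(1,2)$. If $x=0$, then $y=u$ and the shape is $(2,1)$.
\end{proof}

The tensors $D_{jkl}$ tie the matrices of different pairs together, and this leads to the key step.

\begin{proposition}\label{prop:align}
The three matrices of every pair are signed permutation matrices, and in each of the nine places exactly one of them is non-zero.
\end{proposition}

\begin{proof}
An orthogonal matrix has at least three non-zero entries, with equality only for signed permutation matrices. It therefore suffices to prove that $u=0$. Assume $u>0$. By Lemma~\ref{lm:comp}, we may then apply Lemma~\ref{lm:shape} to the matrices of any pair, taken in any order.

For $r\in\{j,k,l\}$ let $\rk_r D_{jkl}$ be the rank of the linear map which sends a vector in~$\R^3$ to its contraction with $D_{jkl}$ in the position~$r$. Let $c=O^m\circ O^p$. By~\eqref{eq:D}, contraction with $e^{jk}_a$ in the position~$k$ gives $\sum_bc_{ab}\,e^{kj}_b\otimes\nu^l_{ab}$. This tensor is non-zero if and only if row~$a$ of~$c$ is non-zero. For $a\neq a'$ we have
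\[
c_{ab}\,\langle\nu^l_{ab},\nu^l_{a'b}\rangle=-c_{ab}\,O^l_{ab}\,O^l_{a'b}=0,
\]
so the three contractions are mutually orthogonal. The same argument applies to the columns. Hence
\begin{equation}\label{eq:shape}
O^m\circ O^p\ \text{ has shape }\ \bigl(\rk_kD_{jkl},\ \rk_jD_{jkl}\bigr).
\end{equation}

We claim that this shape is never $(1,2)$ or $(2,1)$. Suppose it is. Exchanging $j$ and~$k$ if necessary, we have $D_{jkl}=x\otimes M$, where $x$ is a unit vector in the position~$j$ and $M$ is a tensor of rank two in the positions $k,l$. Now let $\hat O^j,\hat O^m,\hat O^p$ be the matrices of the pair $(k,l)$ and put $\hat c=\hat O^m\circ\hat O^p$. Since $D_{klj}=\pm D_{jkl}$, it follows from~\eqref{eq:shape} that $\hat c$ has shape $(2,2)$, and it follows from~\eqref{eq:D} that
\[
e^{kj}_a\times e^{lj}_b=\pm x\qquad\text{whenever }\hat c_{ab}\neq0.
\]
So the two vectors $e^{kj}_a$ belonging to the non-zero rows of~$\hat c$ are orthogonal to~$x$, and so are the two vectors $e^{lj}_b$ belonging to its non-zero columns. The remaining vector of either basis is~$\pm x$. Thus $\hat O^j$ has an entry~$\pm1$ whose complementary $2\times2$ block contains all places where $\hat c\neq0$. In these places $\hat O^j$ vanishes, so $\hat O^j$ is a signed permutation matrix. But then Lemma~\ref{lm:shape}(ii) forbids the shape $(2,2)$ for~$\hat c$. This proves the claim.

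By the claim, the matrices of every pair fall under Lemma~\ref{lm:shape}(ii). One of their three entrywise products has shape $(3,3)$, and the other two have at most two non-zero entries. Call a set $\{j,k,l\}$ \emph{large} if $\rk_rD_{jkl}=3$ for some $r\in\{j,k,l\}$. This is well defined by Lemma~\ref{lm:comp}(ii). A product of shape $(3,3)$ gives a large set, by~\eqref{eq:shape}. A product with at most two non-zero entries does not, since \eqref{eq:D} is then a sum of at most two decomposable tensors. Hence each of the ten unordered pairs lies in exactly one large set. Every large set contains three pairs, and $3$ does not divide~$10$. This contradiction shows that $u=0$.
\end{proof}

What remains of the problem for the even part is finite. It amounts to classical facts about the plane of order four and its hyperovals, which we verify directly.

\begin{theorem}\label{thm:even}
The even parts of any two $\code{5,6,2}$ codes are conjugate under a local unitary.
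\end{theorem}

\begin{proof}
We bring $Q$ into a form which does not depend on the code. By Proposition~\ref{prop:align}, for each~$r$ the four bases $(e^{jr}_a)_a$ agree up to order and signs. After applying a local unitary, each $G_j$ is therefore a signed sum of three words with support~$j^c$, whose letters are distinct in every position of~$j^c$. By the second assertion of the proposition, a word of~$G_j$ and a word of~$G_k$ agree in exactly one of the positions $l,m,p$. Thus any two of the fifteen words agree in exactly one of the five positions, and they all commute.

We first normalize the words. Identify the letters with the elements of~$\F_4$ such that $I$ corresponds to~$0$. Up to phases, multiplication of words is then addition in~$\F_4^5$. Permuting the non-zero letters in each position, we may assume that the words of~$G_5$ are $(z,z,z,z,0)$, $z\neq0$. Each of the other twelve words then contains every letter exactly once in its first four positions. If we label these positions by~$\F_4$, we obtain twelve distinct permutations of~$\F_4$.

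Two permutations of four points of opposite parity agree in two points or in none. The corresponding words must therefore agree in the fifth position. But each of the twelve words agrees there with only three others, and if both parities occurred, one of them would occur at least six times. So all twelve permutations have the same parity. After exchanging two non-zero letters in all of the first four positions if necessary, they are the twelve even permutations $t\mapsto\alpha t+\beta$, where $\alpha\neq0$. Two of these agree nowhere if and only if they have the same~$\alpha$. Hence the fifth letter is an injective function of~$\alpha$, and we may assume that it equals~$\alpha$. The fifteen words are now the non-zero elements of the two-dimensional $\F_4$-vector space
\[
V=\bigl\{\bigl((\alpha t+\beta)_{t\in\F_4},\,\alpha\bigr)\bigm|\alpha,\beta\in\F_4\bigr\}.
\]
Those of~$G_j$ are the non-zero elements of $L_j=\{v\in V\mid v_j=0\}$, and $L_1,\dots,L_5$ are the five one-dimensional subspaces of~$V$.

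It remains to normalize the signs. By lifting an $\F_2$-basis of~$V$, choose once and for all signed words~$s_v$, $v\in V$, such that $s_vs_{v'}=s_{v+v'}$. Their joint eigenspaces $H_\chi$ are two-dimensional and are indexed by the characters~$\chi$ of~$V$. The character group~$\widehat V$ is a plane over~$\F_4$, where $(\lambda\chi)(v)=\chi(\lambda v)$. The algebra spanned by the $s_v$, $v\in L_j$, has four minimal projections, each of normalized trace~$\frac14$, so $N_j$ is one of them. Hence $N_j$ projects onto the sum of the~$H_\chi$ with $\chi$ in an affine line $\ell_j\subset\widehat V$ parallel to the annihilator of~$L_j$. There is one line $\ell_j$ in each of the five directions, and by~\eqref{eq:QU} no three of them have a common point.

Conjugation by words induces all translations of~$\widehat V$, since commutation of words defines a non-degenerate pairing on~$\F_4^5$. So, in fixed coordinates $(x,y)$ on~$\widehat V$, we may assume that $\ell_1$ and~$\ell_2$ are the coordinate axes. The other lines are $y=\mu x+\gamma_\mu$, where $\mu\in\F_4^\times$. They miss the origin and meet each axis in distinct points. Thus $\mu\mapsto\gamma_\mu$ and $\mu\mapsto\gamma_\mu/\mu$ are both permutations of~$\F_4^\times$. Every permutation of~$\F_4^\times$ is of the form $\mu\mapsto\gamma\mu^{\pm1}$, so $\gamma_\mu=\gamma/\mu$ for some $\gamma\neq0$.

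The three resulting configurations are scalar multiples of each other. A local unitary which multiplies all letters by $\lambda\in\F_4^\times$ maps $s_v$ to $\pm s_{\lambda v}$, and hence acts on~$\widehat V$ as multiplication by~$\lambda^{-1}$ followed by a translation. Combining it with conjugation by a word, we can therefore achieve $\gamma=1$. This determines all~$N_j$, and thus~$Q$.
\end{proof}


\section{The odd part}\label{sec:odd}


By Theorem~\ref{thm:even} we may now work in the coordinates of~\eqref{eq:rhss}. We read positions modulo~$5$. Let $\xi_j$, $\eta_j$, $\zeta_j$ be those cyclic shifts of $IZYYZ$, $IXZZX$, $IYXXY$, respectively, which have the letter~$I$ in position~$j$. These words commute, and multiplying letters gives
\begin{equation}\label{eq:rel}
\eta_{j-1}\eta_{j+1}=\xi_j,\qquad \eta_{j-2}\eta_{j+2}=\zeta_j,\qquad \eta_1\eta_2\eta_3\eta_4\eta_5=1.
\end{equation}
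Together with~$1$ they form a group~$\Sigma$ of order~$16$, the stabilizer group of the five-qubit code of distance three. Up to phases, the $64$ words commuting with~$\Sigma$ are the products of the elements of~$\Sigma$ with $1$, $\bar X=X^{\otimes5}$, $\bar Y=Y^{\otimes5}$ and $\bar Z=Z^{\otimes5}$. The even and odd parts of~$P_0$ are
\[
Q_0=\frac18\Bigl(3+\sum_j(\xi_j+\eta_j-\zeta_j)\Bigr),\qquad
U_0=-\frac14\,\bar Z\Bigl(1-\sum_j\zeta_j\Bigr),
\]
and for this code $N_j=\frac14(1-\xi_j-\eta_j+\zeta_j)$.

It turns out that the linear conditions on the odd part already determine it up to a scalar.

\begin{proposition}\label{prop:odd}
Let $W$ be a linear combination of words of weight five such that $W=Q_0WQ_0$. Then $W$ is a scalar multiple of~$U_0$.
\end{proposition}

\begin{proof}
The space of all such~$W$ is invariant under conjugation by~$\Sigma$. We may therefore assume that $W\neq0$ and that $sWs=\theta(s)W$ for all $s\in\Sigma$, where $\theta$ is a character of~$\Sigma$. Let $\Pi_\chi=\frac1{16}\sum_s\chi(s)s$ be the projection onto the joint eigenspace~$H_\chi$ of~$\Sigma$. Then $W$ maps $H_\chi$ to $H_{\theta\chi}$.

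Suppose that $\theta$ is non-trivial, and choose a word~$E$ with $sEs=\theta(s)E$ for all $s\in\Sigma$. The number of characters~$\chi$ for which both $H_\chi$ and $H_{\theta\chi}$ lie in the range of~$Q_0$ is
\[
16\,\tau(Q_0EQ_0E)=\frac{16}{64}\Bigl(9+\sum_{s\neq1}\theta(s)\Bigr)=2.
\]
Hence $W$ vanishes on all eigenspaces except for two, $H_\chi$ and $H_{\theta\chi}$. The operator $EW$ preserves each of these two-dimensional spaces, and on each of them $1,\bar X,\bar Y,\bar Z$ span all endomorphisms. So there are linear combinations $R_1,R_2$ of $1,\bar X,\bar Y,\bar Z$ such that
\[
W=E(\Pi_\chi R_1+\Pi_{\theta\chi}R_2)=\frac1{16}\sum_{s\in\Sigma}\chi(s)\,Es\,\bigl(R_1+\theta(s)R_2\bigr).
\]
Choose a sign~$\varepsilon$ and a word $R\in\{1,\bar X,\bar Y,\bar Z\}$ which occurs in $R_1+\varepsilon R_2$. Then all eight words $EsR$ with $\theta(s)=\varepsilon$, taken up to phase, occur in~$W$, so they have weight five. Any two of them agree in exactly one position, because the non-trivial elements of~$\Sigma$ have weight four. This makes $\binom82=28$ agreements in total. On the other hand, among eight letters chosen from $X,Y,Z$ there are at least $3+3+1=7$ equal pairs. So the five positions contribute at least $35$ agreements, a contradiction.

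Thus $W$ commutes with~$\Sigma$. No element of~$\Sigma$ has weight five, and $\bar Xs$ has weight five if and only if the letter~$X$ does not occur in~$s$; similarly for $\bar Y$ and~$\bar Z$. Therefore
\[
W=\bar Xf_\xi+\bar Yf_\eta+\bar Zf_\zeta,
\]
where $f_w$ is a linear combination of $1,w_1,\dots,w_5$ for $w=\xi,\eta,\zeta$. Since $N_jQ_0=0$, we have $N_jW=0$. The three summands of $N_jW$ involve disjoint sets of words, so $N_jf_w=0$ for all $j$ and~$w$.

By~\eqref{eq:rel}, the triple $(w_j,\ w_{j-1}w_{j+1},\ w_{j-2}w_{j+2})$ equals
\[
(\xi_j,\zeta_j,\eta_j),\qquad(\eta_j,\xi_j,\zeta_j),\qquad(\zeta_j,\eta_j,\xi_j)
\]
for $w=\xi,\eta,\zeta$, respectively. Its three entries act on the range of~$N_j$ by the signs
\[
(\varepsilon_0,\varepsilon_1,\varepsilon_2)=(-1,1,-1),\qquad(-1,-1,1),\qquad(1,-1,-1),
\]
respectively. Writing $f_w=\lambda+\sum_k\lambda_kw_k$, we obtain
\[
0=N_jf_w=(\lambda+\varepsilon_0\lambda_j)N_j+(\lambda_{j+1}+\varepsilon_1\lambda_{j-1})N_jw_{j+1}+(\lambda_{j+2}+\varepsilon_2\lambda_{j-2})N_jw_{j+2}.
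\]
The words $1,w_{j+1},w_{j+2}$ have distinct letters in position~$j$, where $N_j$ acts as the identity. Hence all three coefficients vanish, for every~$j$. For $w=\xi$ and $w=\eta$, the first coefficient shows that all $\lambda_j$ equal~$\lambda$, and then one of the other two gives $2\lambda=0$. So $f_\xi=f_\eta=0$. For $w=\zeta$ we get $\lambda_j=-\lambda$ for all~$j$. Thus $W=-4\lambda U_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:even} we may assume that $Q=Q_0$. By~\eqref{eq:QU} and Proposition~\ref{prop:odd}, the odd part~$U$ is a multiple of~$U_0$ with $U^2=Q_0=U_0^2$. Hence $U=\pm U_0$. Conjugation by the local unitary~$\bar X$ fixes~$Q_0$ and changes the sign of~$U_0$. So we may assume that $U=U_0$, and then $P=\frac12(Q+U)=P_0$.
\end{proof}

Combining this with the results of Rains, we can answer the uniqueness question for all lengths.

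\begin{corollary}\label{cor:all}
Up to local equivalence, the number of codes of length~$n$ which attain the bound~\eqref{eq:bound} is one for $2\le n\le5$, greater than one for even $n\ge6$, and zero for odd $n\ge7$.
\end{corollary}

\begin{proof}
For $n=2$ see \cite[Lemma~6]{Ra}, and for $n=4$ and $n=5$ use Theorems~\ref{thm:four} and~\ref{thm:main}. For even $n\ge6$ the bound is attained both by a stabilizer code and by a code not equivalent to any stabilizer code \cite[Theorems~1 and~7]{Ra}. For odd $n\ge7$ it is either not an integer or is not attained, by \cite[Theorem~3]{Ra}.

For completeness we recall the well-known case $n=3$, where $K=1$. By purity, the code is spanned by $|0\rangle\otimes\psi_0+|1\rangle\otimes\psi_1$ with orthonormal vectors $\psi_0,\psi_1$, and the projection onto the span of $\psi_0,\psi_1$ is $\frac12(1+M)$, where $M$ is a combination of words of weight two. By the singular value decomposition we may assume that $M=\lambda_1XX+\lambda_2YY+\lambda_3ZZ$. Since $M^2=1$, only one coefficient is non-zero, so we may assume $M=ZZ$. After a change of basis on the first qubit, the code is spanned by $|000\rangle+|111\rangle$.
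\end{proof}

\begin{remarks}
By Theorem~\ref{thm:main}, the known properties of the code~\eqref{eq:rhss} are forced by its parameters. Every $\code{5,6,2}$ code is locally equivalent to a codeword stabilized code~\cite{CSSZ}. Its group of symmetries, consisting of local unitaries modulo phases combined with permutations of the qubits, has order~$3840$ and induces all permutations of the five qubits, see~\cite{RHSS} and \cite[Corollary~18]{Ra}.

The proof also shows that a $\code{5,6,2}$ code is almost determined by its five reductions to four qubits. The operators $\Phi_j(P)$ determine~$Q$, and the only $\code{5,6,2}$ codes with even part~$Q$ are $P$ and~$\widetilde P$.
\end{remarks}


\section{Conclusion}\label{sec:concl}


With Theorem~\ref{thm:main}, the largest codes of distance two are classified for all lengths up to five. Our method depends on equality in~\eqref{eq:bound}, which turns the projections~$N_j$ into optimal codes of length four, and on the uniqueness of these shorter codes. Both ingredients are missing for odd $n\ge7$, where even the largest possible dimension is unknown; for $n=7$ it is $24$ or~$25$ according to the bounds collected in~\cite{Om}. We also leave open the classification of the optimal codes of even length $n\ge6$.


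\end{document}
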